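\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\DV}{\rho_{DV}}

\begin{document}

\begin{titlepage}
\vspace*{1.5cm}
\begin{center}
{\Large \bf Duality violations and the density of resonances}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1.0cm}

\begin{abstract}
We study how fast violations of quark-hadron duality can fade away at finite $N_c$. Existing derivations of their exponential damping start from a Regge spectrum with a common width-to-mass ratio. We assume instead that the vacuum polarization continues through its cut to a function with resonance poles and no exponential growth, and that the narrowest resonances neither decouple nor crowd together. We prove that duality violations then cannot decay faster than $\exp(-2\pi Ds\sin\theta)$, where $\theta$ and $D$ are the angle and the density of the narrowest poles in the $s$ plane. The bound holds for any summation of the Operator Product Expansion (OPE) that is regular at these poles, and for any polynomial weight. It is optimal, and the Regge model saturates it. The damping rate and frequency of the usual ansatz fill a triangle, with the Regge values at one corner. A continuous scatter in $\Gamma/M$, however small, rules out exponential damping altogether. Finally, if the OPE is as accurate as the bound allows along one ray of the physical sheet, the damped oscillation follows with no further assumption on its form.
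\end{abstract}
\end{titlepage}

\section{Introduction}

Much of what we know about $\alpha_s$ and the QCD condensates at low energy comes from comparing the Operator Product Expansion (OPE) \cite{SVZ} of a vacuum polarization $\Pi(q^2)$ with the measured spectral function $\rho(t)=(1/\pi)\,\im\Pi(t)$. The expansion is Euclidean, the data are Minkowskian, and Cauchy's theorem connects the two \cite{BNP}. For a polynomial weight $P$,
\be\label{fesr}
\int_0^{s_0}dt\ P(t/s_0)\,\rho(t)=-\frac{1}{2\pi i}\oint_{|q^2|=s_0}dq^2\ P(q^2/s_0)\,\Pi_{OPE}(q^2)+\mathcal{D}^{[P]}(s_0)\ .
\ee
The last term, the \emph{duality violation}, is the price of using the OPE all the way around the circle. It is governed by $\DV=(1/\pi)\,\im\Delta$, where $\Delta=\Pi-\Pi_{OPE}$. Every application of Eq.~(\ref{fesr}) has to assume something about how quickly this function disappears.

What is known about this question comes largely from models. Blok, Shifman and Zhang \cite{BSZ,Shifman} gave a tower of equally spaced resonances widths proportional to their masses, and found an exponentially damped oscillation,
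\be\label{ansatz0}
\DV(t)\simeq\kappa\,e^{-\gamma t}\sin(\alpha+\beta t)\ .
\ee
Cat\`a, Golterman and Peris \cite{CGP} used this model to express $\mathcal{D}^{[P]}$ as an integral of $\DV$ above $s_0$. They proposed to fit Eq.~(\ref{ansatz0}) to data, on the assumption that its form is generic, and this has become a standard strategy \cite{fits}. The most general derivation we know is that of Boito, Caprini, Golterman, Maltman and Peris \cite{Hyper}. It allows subleading corrections to the masses and decay constants, and obtains Eq.~(\ref{ansatz0}) with logarithmic corrections. However, it still takes the spectrum to be asymptotically of Regge form, with all poles displaced by the same angle. The model dependence of the ansatz has been criticized in Ref.~\cite{PRS}. Lower bounds on duality violations at a fixed $s_0$ have been obtained from data \cite{functional}, but they do not address the rate of decay.

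It is thus natural to ask what survives without Regge behavior. Could some other arrangement of masses and couplings make duality set in faster? Is a common ratio $\Gamma/M$ a convenience, or is it essential?

In this work we answer both questions. Our main result is the bound (\ref{main}) on the damping rate, which involves only the angle and the density of the narrowest resonances. It shows that the model of Refs.~\cite{BSZ,CGP} is extremal: in each channel its duality violations die out as fast as its poles permit. It also provides a converse to Ref.~\cite{Hyper}. There, poles aligned along a ray were argued to produce exponential damping. Here, exponential damping is shown to require a positive density of such poles.

Our tools are classical. The bound is a relative of P\'olya's gap theorem and of the theorems of Bernstein and Levinson on the growth of analytic functions along sequences \cite{Polya,Levinson}, and the last part of Sec.~4 follows the theory of functions of completely regular growth \cite{Levin}. Relations between lines of poles and the OPE have also been studied for thermal correlators, starting from an asymptotic form of the quasinormal frequencies \cite{thermal}.

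We stress that the analytic structure we use is an assumption about QCD, although a much weaker one than a model spectrum. All our statements concern the limit of large energy.

\section{Duality violations in the Regge model}

Let us first recall the vector tower of Refs.~\cite{BSZ,CGP}, in the chiral limit, in a notation that will carry over to the general case. With $s=q^2$, define
\be\label{z}
z=\left(s/\Lambda^2\right)^{\zeta}\ ,\qquad w=z\,e^{i\theta}\ ,
\ee
so that the Minkowski axis is $z>0$. In the model $\theta=a/N_c$, where $a$ sets the widths, and $\zeta=1-\theta/\pi$. Up to a subtraction constant and the isolated $\rho$ term,
\be\label{model}
\Pi=-\mathcal{N}\,\psi(\mu-w)\ ,\qquad \mathcal{N}=\frac{F^2}{\zeta\Lambda^2}\ ,\qquad\mu=\frac{m_V^2}{\Lambda^2}\ ,
\ee
where $\psi$ is the Digamma function. Its reflection formula splits $\Pi$ into
\be\label{split}
\Pi_{OPE}=\mathcal{N}\left[i\pi-\psi(1-\mu+w)\right]\ ,\qquad
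\Delta=\frac{2\pi i\,\mathcal{N}E}{1-E}\ ,\qquad E=e^{2\pi i(w-\mu)}\ .
\ee
For large positive $z$ one finds
\be\label{modelDV}
\DV\simeq2\mathcal{N}\,e^{-2\pi z\sin\theta}\cos\left[2\pi(z\cos\theta-\mu)\right]\ .
\ee

The resonances are the poles $z_n=(n+\mu)e^{-i\theta}$, which lie below the cut, on the second sheet. Three features of Eq.~(\ref{split}) will matter. The poles have a finite density, equal to one per unit of $|z|$. Their residues, $-\mathcal{N}e^{-i\theta}$, do not become small. And away from the poles neither $\Pi$ nor $\Pi_{OPE}$ grows exponentially, even beyond the ray on which the poles lie. We will now see that these features alone forbid a faster decay than that in Eq.~(\ref{modelDV}).

\section{Duality violations for a general spectrum}

We keep the variables (\ref{z}), with $\Lambda$ and $\zeta>0$ now arbitrary, and regard all functions as functions of $z$. The reader may think of $\zeta=1$. Only large $|z|$ is considered. We call a function $g$ \emph{subexponential} in a region if $\log|g|\le o(|z|)$ there, uniformly as $|z|\to\infty$. Our assumptions are the following.

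\begin{enumerate}
\item[(i)] Continued from the upper rim of its cut, $\Pi$ is meromorphic in a sector
\be\label{sector}
-\theta-\eta<\arg z<\varphi_0\ ,
\ee
where $\theta,\eta>0$ and $\theta+\eta<\varphi_0<\pi-\theta$. The part $\arg z>0$ belongs to the physical sheet. The poles $z_n=|z_n|e^{-i\theta_n}$ are simple, with residues $c_n$, and $\liminf\theta_n=\theta$. Outside the discs $|z-z_n|<1/|z_n|$, $\Pi$ is subexponential.

\item[(ii)] Let $N_\epsilon(r)$ count the poles with $|z_n|\le r$ and $\theta_n<\theta+\epsilon$. Let $D_\epsilon$ be the smallest number such that
\be\label{density}
\limsup_{r\to\infty}\frac{N_\epsilon(x_2r)-N_\epsilon(x_1r)}{r}\le D_\epsilon\,(x_2-x_1)
\ee
for all $0<x_1<x_2$. Then $D=\lim_{\epsilon\to0}D_\epsilon$ is finite.

\item[(iii)] There is an infinite subsequence of poles $z_k$, which we call \emph{visible}, with $\theta_k\to\theta$ and the following properties. Both $|c_k|$ and the distance from $z_k$ to the nearest other pole are at least $e^{-o(|z_k|)}$. For every $\ell>0$, at most $C(1+\ell)$ poles lie within a distance $\ell$ of $z_k$, with $C$ independent of $k$.
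\end{enumerate}

Writing a pole as $s_n=M_n^2-iM_n\Gamma_n$, one has $\tan(\theta_n/\zeta)=\Gamma_n/M_n$. The ray $\arg z=-\theta$, which we call the \emph{edge}, is thus traced by the narrowest resonances, and $D$ is the density of poles that accumulate on it.\footnote{$D_\epsilon$ is P\'olya's maximal density. It equals $\lim N_\epsilon(r)/r$ whenever this limit exists.} Masses and residues may be quite irregular. Since $\eta$ can be arbitrarily small, nothing is assumed about broader resonances.

The OPE diverges, so that $\Pi_{OPE}$ depends on a summation prescription. We avoid this issue by allowing $\Pi_{OPE}$ to be \emph{any} function which is analytic and subexponential in the sector (\ref{sector}). This includes truncated expansions with logarithms or a running coupling, as well as the sum in Eq.~(\ref{split}). The function
\be\label{cont}
\DV(z)=\frac{\Delta(z)-\Delta(z^*)^*}{2\pi i}
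\ee
is then meromorphic for $|\arg z|<\theta+\eta$, with residue $c_n/2\pi i$ at $z_n$.

Our main result is that \emph{under assumptions (i)--(iii), for every choice of $\Pi_{OPE}$,}
\be\label{main}
\limsup_{z\to+\infty}\ \frac1z\,\log|\DV(z)|\ \ge\ -2\pi D\sin\theta\ ,
\ee
\emph{and, on every ray $-\theta<\varphi<\varphi_0$,}
\be\label{rays}
\limsup_{r\to\infty}\ \frac1r\,\log|\Delta(re^{i\varphi})|\ \ge\ -2\pi D\sin(\theta+\varphi)\ .
\ee
For $\zeta=1$, narrow resonances and a mean spacing $\delta M^2$, the limiting decay is $\exp[-2\pi(\Gamma/M)\,s/\delta M^2]$.

The idea of the proof is that an analytic function which is tiny on one side of a region, and not large on the others, must be tiny inside. A visible residue is not tiny. Only the neighboring poles can make up the difference, and the amount they can supply is fixed by their density.

Let $g$ stand for $\Delta$ or $\DV$, and choose a ray $\arg z=\varphi$ above the edge (with $\varphi<\theta$ in the second case). Put $\chi=\theta+\varphi$ and $\Phi=\chi+\epsilon$, with $\epsilon$ so small that $2\epsilon<\eta$, $\epsilon<\chi$, $\Phi<\pi$ and $D_{2\epsilon}<\infty$. For a visible pole, with $R=|z_k|$, introduce
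\be
\xi=X+iv=\log(z/R)+i(\theta+\epsilon)\ .
\ee
In the strip $0<v<\Phi$ the chosen ray is the top boundary, the edge is the line $v=\epsilon$, and the image $\xi_k$ of our pole tends to $i\epsilon$. The Green's function of the strip with source at $i\epsilon$, and the harmonic measure of its top boundary seen from that point, are
\begin{align}
G(X,v)&=\frac12\log\frac{\cosh(\pi X/\Phi)-\cos[\pi(v+\epsilon)/\Phi]}{\cosh(\pi X/\Phi)-\cos[\pi(v-\epsilon)/\Phi]}\ ,\label{green}\\
d\omega&=\frac{1}{2\Phi}\,\frac{\sin(\pi\epsilon/\Phi)\ dX}{\cosh(\pi X/\Phi)+\cos(\pi\epsilon/\Phi)}\ .\label{omega}
\end{align}
We cut the strip down to the rectangle $|X|<L$ and call $d\omega_L$ the corresponding measure on its top side. As $L\to\infty$, $d\omega_L$ increases to $d\omega$.

We now apply the Poisson--Jensen inequality at $\xi_k$. The residue and the other three sides of the rectangle contribute only $o(R)$, by (i) and (iii). Each of the remaining poles contributes its Green's function. These poles have $v\le\epsilon+o(1)$, and $G$ increases with $v$ for $v\le\epsilon$, so their effect is largest if they all sit on the edge. By Eq.~(\ref{density}) there are at most $D_{2\epsilon}Re^XdX$ of them in $dX$. The outcome is\footnote{The error terms are estimated in the Appendix.}
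\be\label{PJ}
\liminf_{k\to\infty}\frac1R\int_{-L}^{L}\log|g(Re^{X+i\varphi})|\ d\omega_L\ \ge\ -D_{2\epsilon}\int_{-\infty}^{\infty}dX\ e^X\,G(X,\epsilon)\ .
\ee

The last integral is elementary. Since $\nabla^2G=-2\pi\delta(X)\delta(v-\epsilon)$ and $\Phi<\pi$, the function $J(v)=\int dX\,e^XG(X,v)$ obeys $J''+J=-2\pi\delta(v-\epsilon)$, with $J(0)=J(\Phi)=0$. Therefore $J(v)=2\pi\sin\epsilon\,\sin(\Phi-v)/\sin\Phi$ for $v\ge\epsilon$, and
\be\label{integrals}
J(\epsilon)=2\pi\sin\chi\ \frac{\sin\epsilon}{\sin\Phi}\ ,\qquad
\int e^X\,d\omega=-\frac{J'(\Phi)}{2\pi}=\frac{\sin\epsilon}{\sin\Phi}\ .
\ee
Inserting this in Eq.~(\ref{PJ}), we obtain
\be\label{master}
\liminf_{k\to\infty}\frac1R\int_{-L}^{L}\log|g(Re^{X+i\varphi})|\ d\omega_L\ \ge\ -2\pi D_{2\epsilon}\sin\chi\int e^X\,d\omega\ .
\ee
If $|g(re^{i\varphi})|\le e^{-\gamma r}$ for all large $r$, the left-hand side is at most $-\gamma\int e^Xd\omega_L$. Taking $L\to\infty$ and then $\epsilon\to0$ gives $\gamma\le2\pi D\sin\chi$. This proves Eq.~(\ref{rays}) and, with $\varphi=0$, Eq.~(\ref{main}).

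Note that we used only the poles, residues and growth of $g$ between the chosen ray and the lower boundary of the sector. Equation~(\ref{main}) therefore also holds for $\rho$ minus any function which is analytic and subexponential for $|\arg z|<\theta+\eta$.

\bigskip

One might hope to evade the bound with pinched weights, i.e.\ with polynomials that vanish at $t=s_0$. This is not possible. Write Eq.~(\ref{fesr}) as $I(s_0)=A(s_0)+\mathcal{D}^{[P]}(s_0)$, and allow the OPE term $A$ to be any function which is analytic and subexponential for $|\arg z|<\theta+\eta$. Then, \emph{for every fixed polynomial $P\neq0$,}
\be\label{moments}
\limsup_{s_0\to\infty}\ \frac{\log|\mathcal{D}^{[P]}(s_0)|}{z(s_0)}\ \ge\ -2\pi D\sin\theta\ .
\ee

To see this, let $P(x)=\sum_jp_jx^j$, keeping only the terms with $p_j\ne0$, and let $T=s\,d/ds$. Since $(T+j)\,s^{-j}\int_0^sdt\,t^j\rho=s\rho$, we have
\be
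K(T)\,I=Q(T)(s\rho)\ ,\qquad K(x)=\prod_j(x+j)\ ,\qquad Q(x)=\sum_jp_j\frac{K(x)}{x+j}\ .
\ee
The polynomial $Q$ is not zero, because $Q(-j)\ne0$. Factorizing it and integrating one factor at a time, we find a solution $h$ of $Q(T)h=K(T)A$ which is analytic and subexponential, with $\eta$ slightly reduced. It follows that
\be\label{ode}
Q(T)(s\rho-h)=K(T)\,\mathcal{D}^{[P]}\ .
\ee

Suppose now that $\mathcal{D}^{[P]}=\mathcal{O}(e^{-\gamma z})$ with $\gamma>2\pi D\sin\theta$. This function is analytic and subexponential for $|\arg z|\le\theta/2$. By the Phragm\'en--Lindel\"of principle and Cauchy's formula, its derivatives are at most $e^{-\gamma z+o(z)}$ on the real axis. Integrating Eq.~(\ref{ode}) from infinity gives a particular solution of the same size. The homogeneous solutions are products of powers of $s$ and $\log s$, and can be absorbed in $h$. Then $|\rho-h/s|\le e^{-\gamma z+o(z)}$, which contradicts Eq.~(\ref{main}).

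\bigskip

The bound cannot be improved. The tower (\ref{model}) has $D=1$ and, by Eqs.~(\ref{split}) and (\ref{modelDV}), saturates both Eq.~(\ref{main}) and Eq.~(\ref{rays}).\footnote{The same is true of the axial tower. For the difference $VV-AA$ of Ref.~\cite{CGP} one has $D=2$, and the inequality is strict.} Equal spacing is not needed for this. Take any sequence with
\be\label{sequence}
w_n=z_ne^{i\theta}\ ,\qquad w_n/n\to1/D>0\ ,\qquad|w_n-w_m|\ge d\,|n-m|\ ,\quad d>0\ ,
\ee
and define
\be\label{product}
\Delta=\frac{e^{i\pi Dw}}{W(w)}\ ,\qquad W(w)=\prod_n\left(1-\frac{w^2}{w_n^2}\right)\ .
\ee
Outside the discs $|w\pm w_n|<1/|w_n|$ one has \cite{Levinson}
\be\label{lev}
\log|W(w)|=\pi D\,|\im w|+o(|w|)\ ,
\ee
and also $\log|W'(w_n)|=o(|w_n|)$. All poles are thus visible, $\Delta$ is subexponential below the edge, and $\log|\Delta|=-2\pi D\,\im w+o(|w|)$ above it. The bounds are saturated. We check in the Appendix that this $\Delta$, like those constructed below, belongs to a correlator with a positive spectral function and the correct analyticity on the physical sheet.

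Nor can the conditions on growth and residues be dropped. The functions $E^2/(1-E)$ and $e^{-z}E/(1-E)$ have the poles of the model but decay faster. The first grows exponentially beyond the edge, and the second has exponentially small residues.

\section{Duality violations as a damped oscillation}

We now return to the ansatz. To include corrections of the type found in Ref.~\cite{Hyper}, let us suppose that, as $z\to+\infty$,
\be\label{ansatz}
\DV(z)=z^b\,e^{-\gamma z}\left[\kappa\sin(\alpha+\beta z+\beta'\log z)+o(1)\right]\ ,
\ee
with real parameters, $\kappa\ne0$ and $\beta>0$. We claim that \emph{necessarily}
\be\label{triangle}
\beta\tan\theta\ \le\ \gamma\ \le\ 2\pi D\sin\theta\ .
\ee

The upper limit is Eq.~(\ref{main}). For the lower one, consider
\be
\mathcal{F}(\tau)=\int_{r_0}^\infty dz\ z^{-b-i\beta'}\DV(z)\,e^{-\tau z}\ ,
\ee
with $r_0$ large, which converges for $\re\tau>-\gamma$. Since $\DV$ is subexponential, the tail of the contour may be rotated to any ray with $|\arg z|<\theta$. This continues $\mathcal{F}$ analytically to $|\arg\tau|<\pi/2+\theta$. On the other hand, Eq.~(\ref{ansatz}) implies
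\be\label{abel}
\lim_{x\to0^+}x\,\mathcal{F}(-\gamma+i\beta+x)=\frac{\kappa\,e^{i\alpha}}{2i}\ne0\ .
\ee
The singular point $-\gamma+i\beta$ must then lie outside that open sector, which means that $\gamma\ge\beta\tan\theta$.

Equation~(\ref{triangle}) describes a triangle in the $(\beta,\gamma)$ plane. The Regge values $2\pi D(\cos\theta,\sin\theta)$ are the corner with the highest frequency and the strongest damping. Read backwards, it says that any valid ansatz constrains the spectrum through
\be\label{converse}
\tan\theta\le\gamma/\beta\ ,\qquad2\pi D\ge\sqrt{\beta^2+\gamma^2}\ .
\ee

For $D>0$, every point of the triangle with $\beta>0$ occurs, already for the poles $w_n=n/D$. On the side $\gamma=\beta\tan\theta$ we write $(\beta,\gamma)=\lambda(\cos\theta,\sin\theta)$, with $0<\lambda\le2\pi D$, and take
\be\label{side}
\Delta=\pi\kappa\,e^{i\alpha}\,\frac{e^{i\lambda w}}{1-e^{2\pi iDw}}\ .
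\ee
For $\gamma>\beta\tan\theta$ we take
\be\label{inside}
\Delta=\pi\kappa\,e^{i\alpha}e^{(i\beta-\gamma)z}+\frac1z\,\frac{e^{2\pi iDw}}{1-e^{2\pi iDw}}\ .
\ee
With $\varphi_0=\pi/2$ and $\eta$ small enough, both have the properties required in (i)--(iii), and both give Eq.~(\ref{ansatz}) with $b=\beta'=0$. The first term in Eq.~(\ref{inside}) is analytic and bounded across the edge, so it could equally well be counted as part of $\Pi_{OPE}$. An oscillation that cannot be removed in this way has $\gamma/\beta=\tan\theta$.

In that case the amplitude and phase are fixed by the resonances. Rotate the contour in $\mathcal{F}$ past the edge, to a ray $\arg z=-\theta-\epsilon$ which avoids the discs in (i) at large $|z|$. Almost every ray does, since the angles subtended by the discs are summable. The new integral is regular at $-\gamma+i\beta$. Only the residues survive in Eq.~(\ref{abel}), and\footnote{The terms are grouped between circles $|z|=\mathrm{const}$ which avoid the discs.}
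\be\label{bragg}
\kappa\,e^{i\alpha}=-2i\lim_{x\to0^+}\ x\sum_{\theta_n<\theta+\epsilon}c_n\,z_n^{-b-i\beta'}\,e^{(\gamma-i\beta-x)z_n}\ .
\ee
For the model this gives $2i\mathcal{N}e^{-2\pi i\mu}$, in agreement with Eq.~(\ref{modelDV}).

\bigskip

Let us next consider what happens if the widths are not exactly proportional to the masses. This is not a remote possibility. The widths computed in the 't~Hooft model fluctuate from level to level, and only their average enters the model of Ref.~\cite{BSZ}. For light mesons one finds $\Gamma/M=0.12(8)$ \cite{MRB}.

Suppose that the poles have a finite overall density, and that in each range $x_1r<|z_n|<x_2r$ their angles approach one and the same continuous distribution as $r\to\infty$. Then $D_\epsilon\to0$, so that $D=0$. By Eqs.~(\ref{main}) and (\ref{moments}), \emph{neither $\DV$ nor any $\mathcal{D}^{[P]}$ is exponentially damped in $z$}, whatever the summation of the OPE. The size of the scatter plays no role in this conclusion.

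An explicit example is the positive spectral function
\be\label{scatter}
\rho(z)=\frac1\pi\sum_{n=1}^\infty\frac{z\sin\theta_n}{n^2-2nz\cos\theta_n+z^2}\ ,\qquad\theta_n=\theta+\sigma\{n\sqrt2\}\ ,
\ee
where the braces denote the fractional part. Its poles $z_n=ne^{-i\theta_n}$ have $|c_n|=1$, and assumptions (i)--(iii) hold. For $\sigma=0$ it is the tower (\ref{model}) with $\mathcal{N}=\mu=1$. For any small $\sigma>0$ the angles are equidistributed, $D_\epsilon=\epsilon/\sigma$ for small $\epsilon$, and the exponential damping is lost.

No tuning of the residues can restore it. For these poles, suppose only that $\Pi$ (outside the discs), $\Pi_{OPE}$ and $1/c_n$ grow at most like powers. We show in the Appendix that, for some constant $C$ and all large $r$,
\be\label{root}
\max_{r\le z\le4r}|\DV(z)|\ \ge\ \exp\left(-C\sqrt{r\log r}\,\right)\ .
\ee

\bigskip

We finally turn to the opposite extreme, in which the damping is as strong as possible. We no longer assume Eq.~(\ref{ansatz}). We take $D>0$, and require that consecutive visible poles have a bounded ratio $|z_{k+1}/z_k|$. We will prove two statements.

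First, \emph{if equality holds in Eq.~(\ref{main}), the number of zeros of $\DV$ with $|z|<r$, in any fixed sector $|\arg z|<\varphi'<\theta$, is}
\be\label{zeros}
2Dr\cos\theta+o(r)\ .
\ee
Second, \emph{if equality holds in Eq.~(\ref{rays}) on a single ray $\varphi_1>0$ of the physical sheet, then it holds in Eq.~(\ref{main}), and on the Minkowski axis}
\be\label{forced}
\Delta(z)=\exp\left[2\pi iD\,e^{i\theta}z+o(z)\right]
\ee
\emph{outside a set of zero density. The number of sign changes of $\DV$ below $r$ is then given by Eq.~(\ref{zeros}).} In other words, maximal accuracy of the OPE in one complex direction forces the damped oscillation, with the Regge rate and frequency.

Take $g=\DV$ in the first case and $g=\Delta$ in the second. We apply the Phragm\'en--Lindel\"of principle between the ray on which equality holds and rays approaching the edge. This gives $\log|g|\le H(z)+o(|z|)$ on closed subsectors, where $\varphi=\arg z$ and
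\be\label{H}
H(z)=\begin{cases}-2\pi D|z|\sin(\theta-|\varphi|)\ ,&|\varphi|<\theta\quad\text{(first case)}\ ,\\
-2\pi D|z|\sin(\theta+\varphi)\ ,&-\theta<\varphi\le\varphi_1\quad\text{(second case)}\ .\end{cases}
\ee
In the second case, setting $\varphi=0$ already gives equality in Eq.~(\ref{main}).

Consider the subharmonic functions $u_R(z)=R^{-1}\log|g(Rz)|$, with $R=|z_k|$. By Eq.~(\ref{master}) they do not tend to $-\infty$. Every subsequence thus has a further subsequence converging in $L^1_{loc}$ to a subharmonic function $u\le H$, with $\limsup u_R\le u$ pointwise (see the Appendix). We use Eq.~(\ref{master}) on the ray $\varphi=-\theta/2$ in the first case, and on $\varphi=0$ in the second. On that ray $H=-2\pi De^X\sin\chi$, and Fatou's lemma followed by $L\to\infty$ gives
\be
0\le\int(H-u)\ d\omega\le2\pi\,(D_{2\epsilon}-D)\,\sin\chi\ \frac{\sin\epsilon}{\sin\Phi}\ .
\ee
Divide by $\epsilon$ and let $\epsilon\to0$. The right-hand side vanishes, while $d\omega/\epsilon$ tends to a strictly positive density, by Eq.~(\ref{omega}). Hence $u=H$ almost everywhere on the ray.

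Now $u-H\le0$ is subharmonic wherever $H$ is harmonic, and it reaches zero at an interior point. By the maximum principle it vanishes identically. In the first case this argument covers $\varphi<0$, and Schwarz reflection supplies $\varphi>0$. All limits therefore coincide, and $u_R\to H$ in $L^1_{loc}$. Since $H$ is homogeneous and $|z_{k+1}/z_k|$ is bounded, the convergence holds as $R\to\infty$ through all values.

The zeros of $g(Rz)$, each with weight $1/R$, are counted by $\nabla^2u_R/2\pi$. In the first case this measure converges to $\nabla^2H/2\pi=2D\cos\theta\ \delta(\im z)$. There are thus $2DR\cos\theta+o(R)$ zeros with $R<|z|<2R$, and summing over dyadic intervals gives Eq.~(\ref{zeros}).

In the second case $H=\re(2\pi iDe^{i\theta}z)$ is harmonic. So $\Delta(Rz)$ has only $o(R)$ zeros in a fixed, simply connected neighborhood of the segment $[1,2]$. Write $\Delta(Rz)=p_R(z)f_R(z)$, where $p_R$ is the monic polynomial with these zeros. Then $R^{-1}\log|p_R|\to0$ in $L^1$, both on the neighborhood and on the segment. The harmonic functions $R^{-1}\log|f_R|$ therefore converge to $H$, locally uniformly with their derivatives, and $f_R'/(Rf_R)\to2\pi iDe^{i\theta}$.

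Along the segment the phase of $f_R$ thus advances by $2\pi DR\cos\theta+o(R)$, while each zero of $p_R$ changes the phase by at most $\pi$. This proves Eq.~(\ref{forced}). It also shows that $\im\Delta$ changes sign at least $2DR\cos\theta-o(R)$ times between $R$ and $2R$, since each real zero of $p_R$ can remove at most one sign change. The first statement gives the matching upper limit.

\section{Conclusion}

We have shown that the onset of duality is limited by the narrowest resonances, whatever the details of the spectrum. Under assumptions (i)--(iii), the damping rate cannot exceed $2\pi D\sin\theta$, either in the spectral function or in any sum rule with a fixed polynomial weight. The rate found in Refs.~\cite{BSZ,CGP,Hyper} is therefore the best possible case.

This determines to what extent the ansatz of Ref.~\cite{CGP} is generic. Equal spacing and constant residues are not essential: when the OPE has maximal accuracy, the damped oscillation follows without them. The alignment of the poles is essential. Exponential damping requires a positive density of resonances with asymptotically the same $\Gamma/M$, and it does not survive a continuous scatter in that ratio. Where the ansatz does hold, its parameters obey Eq.~(\ref{triangle}).

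Two limitations should be kept in mind. We have assumed, as resonance models of duality violations do, that poles are the only singularities up to and slightly beyond the edge. Complex branch points in that region, such as those from thresholds for pairs of resonances, are not covered. Moreover, our results are asymptotic lower bounds. They give no upper limit on duality violations at the $\tau$ mass, and they do not exclude that Eq.~(\ref{ansatz0}) is a good approximation over a finite window. They do show what is being assumed about the spectrum when such a fit is continued to infinite energy.

\section*{Appendix}

We use two standard facts. The first is the Phragm\'en--Lindel\"of principle \cite{Levin}. Let $g$ be analytic and subexponential in a closed sector of opening less than $\pi$, with $\log|g|\le(h_j+o(1))|z|$ on its two sides, $j=1,2$. Then $\log|g|\le(h(\varphi)+o(1))|z|$ uniformly, where $h$ is the linear combination of $\cos\varphi$ and $\sin\varphi$ with boundary values $h_j$.

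The second is Theorem 4.1.9 of Ref.~\cite{Hormander}. A sequence of subharmonic functions on a domain, uniformly bounded above on compact sets, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{loc}$ to a subharmonic function $u$. The upper limit of that subsequence is everywhere at most $u$.

Let us now derive Eq.~(\ref{PJ}), keeping $\epsilon$ and $L$ fixed. By (ii), only $\mathcal{O}(R)$ of the discs in (i) come near the rectangle, and each has diameter $\mathcal{O}(R^{-2})$ in $\xi$. We can therefore move the bottom and the vertical sides outward by $\mathcal{O}(1/R)$ so that they miss all discs. The top side misses them for large $R$. On the boundary of this enlarged rectangle, $\log|g|\le e_R$, with $0\le e_R=o(R)$.

Let $G_R(\xi,\xi')\ge0$ be the Green's function of the correspondingly widened strip. Summing over the poles in the enlarged rectangle, define
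\be
U(\xi)=\log|g|-\sum_mG_R(\xi,\xi_m)\ .
\ee
The singularities at the poles cancel, so $U$ is subharmonic, and $U\le\log|g|$ on the boundary. At the visible pole,
\be\label{Uk}
U(\xi_k)=\log|c_k/z_k|+\mathcal{O}(1)-\sum_{m\ne k}G_R(\xi_k,\xi_m)\ .
\ee
The function $\log|g|-e_R$ is non-positive on the boundary. Its Poisson integral can only increase if we drop the other three sides and use the harmonic measure of the original, smaller rectangle. By Harnack's inequality, moving the observation point from $\xi_k$ to $i\epsilon$ changes this measure by a factor $1+o(1)$. Thus
\be\label{Ubound}
U(\xi_k)-e_R\le(1-o(1))\int_{-L}^{L}\left(\log|g|-e_R\right)d\omega_L\ .
\ee

It remains to bound the sum in Eq.~(\ref{Uk}). Fix a small $\delta>0$. A pole with $|\xi_m-\xi_k|<\delta$ contributes at most $\log(C'R/|z_m-z_k|)$, with $C'$ a constant. By (iii), the boundedly many poles with $|z_m-z_k|\le1$ give $o(R)$, and the rest give at most
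\be\label{near}
\mathcal{O}(\log R)+C\int_0^{2\delta R}d\ell\ \log\frac{C'R}{\ell}=o(R)+R\ \mathcal{O}\!\left(\delta\log\frac1\delta\right)\ .
\ee

For the other poles we use that $G_R(\xi_k,\cdot)\to G$ uniformly on $|\xi-i\epsilon|\ge\delta/2$, where $G$ is bounded by some $B_\delta$. These poles satisfy $-o(1)\le v_m\le\epsilon+o(1)$. For $0\le v\le\epsilon<\Phi/2$ the numerator in Eq.~(\ref{green}) increases with $v$ and the denominator decreases. Each term is therefore at most $\min\{G(X_m,\epsilon),B_\delta\}+o(1)$, and this minimum is a continuous function of $X_m$. Dividing the range of $X$ into small intervals and applying Eq.~(\ref{density}) to each, we find a total of at most $RD_{2\epsilon}J(\epsilon)+o(R)$. Finally, $\log|c_k|\ge-o(R)$ by (iii). Letting $k\to\infty$ and then $\delta\to0$ in Eqs.~(\ref{Uk})--(\ref{near}) gives Eq.~(\ref{PJ}).

The same argument yields Eq.~(\ref{root}). Take $g=\DV$, $\varphi=0$, $L=1/2$ and $\epsilon=\sqrt{(\log r)/r}$. We use two properties of the sequence $\{n\sqrt2\}$: its discrepancy over $r$ consecutive terms is $\mathcal{O}(r^{-1}\log r)$, and $j\sqrt2$ is at least $1/(4j)$ away from any integer. The first provides a pole with $1.9r<R<2.1r$ and $\theta_k-\theta<\epsilon/2$. The second shows that poles with $\theta_m-\theta<2\epsilon$ have indices at least $\sigma/(8\epsilon)$ apart. The $j$-th such neighbor on either side then has $|X|\ge cj/(\epsilon R)$, where $c$ denotes a positive constant.

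Since $G_R$ is bounded by the Green's function of the half-plane above the bottom side,
\be
\sum_{m\ne k}G_R(\xi_k,\xi_m)\le\sum_{j\ge1}\log\left(1+\frac{C'\epsilon^4R^2}{j^2}\right)=\mathcal{O}(\epsilon^2R)=\mathcal{O}(\log R)\ .
\ee
With the assumed power bounds, $e_R=\mathcal{O}(\log R)$ and $U(\xi_k)\ge-\mathcal{O}(\log R)$. The top side has harmonic measure at least $c\,\epsilon$ at $\xi_k$, as one sees by comparison with the harmonic function $\cos(\pi X)\sinh(\pi v)/\sinh(\pi\Phi)$. The maximum of $\log|g|$ on that side, which lies in $[r,4r]$, is therefore at least $-\mathcal{O}(\epsilon^{-1}\log R)$. This is Eq.~(\ref{root}).

For completeness we recall why Eq.~(\ref{lev}) holds. With $R=|w|$, the sum $R^{-1}\sum_n\log|1-w^2/w_n^2|$ is a Riemann sum for
\be
D\int_0^\infty dx\ \log\left|1-\frac{w^2}{R^2x^2}\right|=\frac{\pi D\,|\im w|}{R}\ .
\ee
The terms with $|w_n|<\delta R$, with $|w_n|>R/\delta$, or with $|w_n\pm w|<\delta R$ contribute $\mathcal{O}(\delta\log(1/\delta))+o(1)$. For the last group this follows from the separation (\ref{sequence}), as in Eq.~(\ref{near}). The remaining terms converge uniformly. Setting $w=w_n$ and omitting the vanishing factor gives the estimate for $W'(w_n)$.

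Lastly, let $\Delta$ be any of the functions (\ref{product}), (\ref{side}) or (\ref{inside}), and take for instance $\zeta=1$. Choose a constant $\rho_0>0$. Set $\rho=\rho_0+(1/\pi)\,\im\Delta$ above a large threshold and $\rho=\rho_0$ below it. This is positive, because $\Delta$ decays exponentially on the real axis. A once-subtracted dispersion relation then defines a function $\Pi_{phys}$ which is analytic in the cut plane. It is bounded by a power up to the cut, since $\rho$ is analytic and bounded in a thin sector and the integration contour can be displaced.

Its continuation through the cut is $\Pi=\Pi_{phys}+2\pi i\rho$. Below the cut, Eq.~(\ref{cont}) gives
\be
\Pi(z)-\Delta(z)=\Pi_{phys}(z)+2\pi i\rho_0-\Delta(z^*)^*\ ,
\ee
which has no poles there. Hence $\Pi$ satisfies (i)--(iii), and $\Pi_{OPE}=\Pi-\Delta$ is analytic and subexponential in the sector (\ref{sector}), with spectral function $\rho_0$. The same dispersion relation supplies the correlator for Eq.~(\ref{scatter}).

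\end{document}
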